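\documentclass[aps,prb,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Subleading $\beta$-function of the extraordinary-log phase\\ of the three-dimensional $O(N)$ model at finite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the extraordinary-log phase of the three-dimensional $O(N)$ model the surface coupling runs with $\beta(g)=\alpha g^2+bg^3+\dots$. The sign of $b$ decides how the phase ends as $N$ grows, but $b$ has been known only for $N\to\infty$ and from Monte Carlo fits. We derive $b$ for every $N$ as a convergent integral of the four-point function of the tilt operator of the normal boundary. Equivalently, $b$ is fixed by the shifts of two energy levels on a hemisphere in a chemical potential. The result implies the exact relation $b_{\rm def}=2b_{\rm OBC}+(N-2)/4\pi^2$ between a plane defect and an open boundary. Published simulations satisfy it for $N=2,3$, and for $N=4$ it converts them into $b_{\rm OBC}=-0.105(15)$. For $N=2$ a correlation inequality gives $b<0$ unless the tilt four-point function is Gaussian. At the critical value $N_c$ we reduce the sign of $b$ to an inequality between the two level shifts, which the available data support.
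\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

One critical bulk can support several boundary universality classes (UCs) \cite{Diehl}. For the three-dimensional (3D) $O(N)$ model a new one was found by Metlitski \cite{Metlitski}: a strongly coupled surface can enter an extraordinary-log phase, where order parameter correlations decay as a power of $\log x$. The phase occurs for $2\le N<N_c$ with open boundary conditions (BCs), and for all $N\geq2$ on a plane defect \cite{KM}. It has been observed in Monte Carlo (MC) simulations \cite{PT,HDL,PKM} and extends to other surface defects \cite{CZ}. Bootstrap studies give $N_c\approx5$ \cite{Padayasi,LiYao}.

In this phase the surface is a nonlinear $\sigma$-model,
\begin{equation}
S_{\rm bdy}=\frac1{2g}\int d^2x\,(\partial_\mu\vec n)^2,\qquad \vec n^2=1,
\label{nls}
\end{equation}
coupled to $k$ critical half-spaces, with $k=1$ for open BCs and $k=2$ for a plane defect. Its renormalization-group (RG) flow is
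\begin{equation}
\beta(g)=-\frac{dg}{d\ell}=\alpha g^2+bg^3+O(g^4).
\label{beta}
\end{equation}
The first coefficient is determined by the normal (fixed spin) UC \cite{Metlitski,KM},
\begin{equation}
\alpha=k\kappa-\frac{N-2}{2\pi},\qquad \kappa=\frac{\pi s^2}2 .
\label{alpha}
\end{equation}
Here $s$ is the universal amplitude that relates the flux of the broken $O(N)$ currents to the unit-normalized tilt operators $t_a$, $a=1,\dots,N-1$, which have dimension $2$.

No analogous formula has been available for $b$, although $b$ controls the phase diagram near the point $N_c$ where $\alpha$ vanishes for open BCs \cite{Metlitski}. If $b(N_c)<0$, the special and extraordinary-log fixed points annihilate there. If $b(N_c)>0$, an extraordinary phase with power-law correlations survives above $N_c$. Krishnan and Metlitski \cite{KM} computed $b$ for $N\to\infty$. Parisen Toldin, Krishnan and Metlitski \cite{PKM} estimated it by finite-size scaling, for $N=2,3$ with open BCs and $N=2,3,4$ with a defect. They expected $b$ to involve the tilt four-point function and suggested that its values in the two geometries might be related. They left both questions open.

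The present paper answers them. Define the connected correlator, in complex coordinates,
\begin{equation}
{\cal G}(w)=\sum_{c=1}^{N-1}\<t_1(0)\,t_1(\infty)\,t_c(1)\,t_c(w)\>_{\rm conn}.
\end{equation}
We show that
\begin{align}
b&=-\frac{N-2}{4\pi^2}+kB,\qquad B=\frac{(N-2)s^2}4-\frac{\pi s^4}{16}\,{\cal I},\label{main}\\
{\cal I}&=\int d^2w\;{\cal G}(w)\,\log|1-w|^2\,\log\frac{|1-w|^2}{|w|^2}.\label{Idef}
\end{align}
No expansion in $1/N$ is made. Integrals of ${\cal G}$ against a constant or a single logarithm are known to be fixed by symmetry \cite{Kutasov,FK,DKS,GPV,DKK}. The coefficient $b$ is given by the next moment, which is dynamical.

The rest of the paper is arranged as follows. Section~\ref{sec:beta} derives Eq.~(\ref{main}). In Sec.~\ref{sec:results} we relate the two geometries, express $B$ through energy levels, determine its sign for $N=2$ and compare with published MC data. Section~\ref{sec:outlook} discusses $N=N_c$. Appendix~\ref{app:loop} evaluates the integral needed in Sec.~\ref{sec:beta}. Appendixes~\ref{app:largeN} and \ref{app:2d} test the result at large $N$ and against the known two-loop flow of a 2D $\sigma$-model.

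\section{The $\beta$-function to order $g^3$}
\label{sec:beta}

\subsection{Effective action}

We start from the description of Refs.~\cite{Metlitski,KM} and integrate out the bulk. This gives
\begin{equation}
S=S_{\rm bdy}+kW[\vec n]-\frac{m^2}g\int d^2x\,n_N ,
\label{action}
\end{equation}
where $W[\vec n]$ is the free energy of one half-space with a normal boundary pinned along $\vec n(x)$. The last term is an infrared regulator. With $\vec n=(\vec\pi,\sqrt{1-\vec\pi^2})$ we expand
\begin{equation}
-W=\frac12\int K(x_{12})\,\pi_a\pi_a+\frac1{4!}\int K_{abcd}\,\pi_a\pi_b\pi_c\pi_d+\dots,
\end{equation}
where the $i$th field sits at $x_i$ and $x_{ij}=x_i-x_j$. At separated points $K(x)=s^2/x^4$ and $K_{abcd}=s^4\<t_at_bt_ct_d\>_{\rm conn}$. In momentum space the quadratic vertex of $W$ is $\kappa p^2\log(\Lambda/p)$, with $\Lambda$ an ultraviolet scale.

The derivation is field theoretic, and uses the same assumptions as that of Eq.~(\ref{alpha}).

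(i) The normal boundary is conformal, and its only operators of dimension at most $2$ are the identity and the tilts. Fuzzy sphere spectra support this \cite{FengWang}. The tilt is odd under $\vec\pi\to-\vec\pi$ and does not appear in $t\times t$. Hence $K_{abcd}=O(|x_{ij}|^{\Delta_0-4})$ when two points approach, with $2<\Delta_0\le4$. One expects $\Delta_0=3$, from the displacement operator. In particular, the integral (\ref{Idef}) converges absolutely.

(ii) $W$ can be renormalized so as to be $O(N)$ invariant. By (i), the only counterterm that depends on $\vec n$ and is not irrelevant is $\int(\partial\vec n)^2$. Thus $K_{abcd}$, including its contact terms, is conformally covariant unless all four points coincide.

(iii) The theory (\ref{action}) is perturbatively renormalizable, with $g$ as its only marginal coupling.

Invariance of $W$ under $\delta\pi_a=\epsilon_a\sqrt{1-\vec\pi^2}$ gives $\int d^2x\,K(x)=0$ and
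\begin{align}
\int d^2x_1\,K_{abcd}={}&\delta_{ab}\delta_{cd}\,\delta^2(x_{34})K(x_{23})\nonumber\\
&+\delta_{ac}\delta_{bd}\,\delta^2(x_{24})K(x_{23})\nonumber\\
&+\delta_{ad}\delta_{bc}\,\delta^2(x_{23})K(x_{24}).
\label{ward}
\end{align}
Integrating once more and relabeling the points, with a sum over $c$ understood from now on,
\begin{equation}
\int d^2x_3\,d^2x_4\,K_{11cc}=2K(x_{12}).
\label{ward2}
\end{equation}

\subsection{Running coupling}

Let $\Gamma(p)$ be the one-particle irreducible two-point vertex of $\pi_1$. We regulate $S_{\rm bdy}$ with $O(N)$-invariant higher-derivative terms, so that the propagator $gD(x)$ is finite at $x=0$. The added vertices, and the regulator of the remaining one-loop determinant, only change the constants omitted in Eq.~(\ref{F}) below.

The fields $\vec\pi$ and $n_N$ share one renormalization factor, and $\Gamma(0)=m^2/(g\<n_N\>)$ \cite{BZJ}. Therefore
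\begin{equation}
F(p,m)=\<n_N\>^2\,\frac{\Gamma(p)-\Gamma(0)}{p^2}
\end{equation}
and the ratio $\zeta=\Gamma(0)/\Gamma(p)$ are RG invariant. We define $1/\bar g(p)=F(p,m)$, where $m$ is adjusted to keep $\zeta$ fixed. Since $\bar g=g+O(g^2)$, its $\beta$-function has the universal coefficients $\alpha$ and $b$:
\begin{equation}
\alpha+bg+\dots=-p\,\partial_pF-\frac{d\log m}{d\log p}\,m\,\partial_mF .
\label{flow}
\end{equation}
The coefficients do not depend on $\zeta$, so we take $\zeta\ll1$ and drop powers of $m/p$.

A diagram for $\Gamma$ with $l$ loops and $v$ vertices from $W$ is of order $g^{l+v-1}k^v$. At order $g$ the irreducible diagrams have $(l,v)=(2,0)$ or $(1,1)$. The first kind belongs to the pure 2D model, for which $b=-(N-2)/4\pi^2$ \cite{BZJ}. We therefore drop all $k$-independent terms of order $g$.

There are two diagrams of the second kind. One is the tadpole of the $\sigma$-model vertex $(\vec\pi\cdot\partial\vec\pi)^2/2g$, with the quadratic vertex of $W$ inserted in the loop. It is contained in the term $p^2G/g$ of $\Gamma$, where
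\begin{equation}
G=\<\pi_1^2\>=\int\frac{d^2q}{(2\pi)^2}\frac{g}{q^2+m^2+gk\kappa\,q^2\log(\Lambda/q)}
\label{G}
\end{equation}
is expanded to first order in $k$. The other is the tadpole of the quartic vertex of $W$,
\begin{equation}
\Sigma(x_{12})=-\frac{kg}2\int d^2x_3\,d^2x_4\,D(x_{34})\,K_{11cc}.
\label{Sigma}
\end{equation}
Using $\<n_N\>^2=1-(N-1)G+\dots$, we obtain
\begin{align}
F={}&\frac1g-(N-2)\frac Gg+k\kappa\,[1-(N-1)G]\log\frac\Lambda p\nonumber\\
&+\frac{\tilde\Sigma(p)-\tilde\Sigma(0)}{p^2}+{\rm const},
\label{F}
\end{align}
where $\tilde\Sigma$ is the Fourier transform of $\Sigma$.

\subsection{Dependence on $p$}

Terms of $\Gamma$ supported at $x_{12}=0$ do not contribute to $p\,\partial_pF$, so it suffices to know $\Sigma(x)$ at $x\neq0$. By scale and rotation covariance it is determined by
\begin{equation}
R(y)=\int d^2x_3\,K_{11cc}(0,1,x_3,x_3+y).
\label{Rdef}
\end{equation}
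In Appendix~\ref{app:loop} we show that
\begin{equation}
R(y)=2(N-1)s^2\,\delta^2(y)+\rho(y),
\label{R}
\end{equation}
where $\rho$ is integrable and
\begin{equation}
\int d^2y\,\rho=-2(N-2)s^2,\quad\int d^2y\,\rho\log|y|^2=\pi s^4{\cal I}.
\label{moments}
\end{equation}
For $1/\Lambda\ll|x|\ll1/m$ we have $D(x)=-\log(\tilde m|x|)/2\pi$, with $\tilde m=me^{\gamma_E}/2$. Hence
\begin{equation}
\Sigma(x)=-\frac{kgs^2}{x^4}\Big[(N-1)D(0)-(N-2)D(x)-\frac{s^2{\cal I}}8\Big].
\end{equation}
The term with $D(0)$ cancels against the factor $1-(N-1)G$ in Eq.~(\ref{F}), since $G=gD(0)$ to this order. The rest is transformed with
\begin{equation}
\int d^2x\,e^{ip\cdot x}\frac{(\tilde m|x|)^{2\epsilon}}{x^4}=-\frac{\pi p^2}{4\epsilon}\Big(\frac mp\Big)^{2\epsilon}[1+2\epsilon+O(\epsilon^2)].
\end{equation}
Dividing by $p^2$, applying $p\,\partial_p$ and expanding in $\epsilon$, we find
\begin{equation}
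-p\,\partial_pF=k\kappa\Big[1+\frac{(N-2)g}{2\pi}\Big(\log\frac mp+1\Big)-\frac{gs^2{\cal I}}8\Big].
\label{dp}
\end{equation}

\subsection{Dependence on $m$}

Derivatives with respect to $m$ are dominated by loop momenta of order $m$. From Eq.~(\ref{G}), using $\int_0^\infty y\,dy/(1+y)^3=\int_0^\infty y\log y\,dy/(1+y)^3=1/2$,
\begin{equation}
m\,\partial_mG=-\frac g{2\pi}\Big[1-gk\kappa\Big(\log\frac\Lambda m-\frac12\Big)\Big].
\end{equation}
In Eq.~(\ref{Sigma}) we may replace $m\,\partial_mD$ by the constant $-1/2\pi$. The identity (\ref{ward2}) then gives
\begin{equation}
m\,\partial_m\tilde\Sigma(p)=-\frac g{2\pi}\,k\kappa\,p^2\log\frac\Lambda p .
\end{equation}
Inserting both in Eq.~(\ref{F}),
\begin{equation}
-m\,\partial_mF=-\frac{N-2}{2\pi}\Big[1+gk\kappa\Big(\log\frac mp+\frac12\Big)\Big].
\label{dm}
\end{equation}
Finally, at fixed small $\zeta$ we have $m^2=\zeta p^2gF/\<n_N\>$, so
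\begin{equation}
\frac{d\log m}{d\log p}=1-\frac{gk\kappa}2 .
\label{dmdp}
\end{equation}

We substitute Eqs.~(\ref{dp}), (\ref{dm}) and (\ref{dmdp}) in Eq.~(\ref{flow}). The order $g^0$ reproduces Eq.~(\ref{alpha}). At order $g$ the terms in $\log(m/p)$ cancel, as renormalizability requires, and the factor (\ref{dmdp}) removes the $1/2$ in Eq.~(\ref{dm}). What remains is
\begin{equation}
gk\kappa\Big[\frac{N-2}{2\pi}-\frac{s^2{\cal I}}8\Big]=gkB .
\end{equation}
Restoring the contribution of the pure 2D model gives Eq.~(\ref{main}).

\section{Results}
\label{sec:results}

\subsection{Open BCs and plane defect}

The constant $B$ belongs to a single normal boundary and does not depend on $k$. Eliminating it between $k=1$ and $k=2$ gives
\begin{equation}
b_{\rm def}=2\,b_{\rm OBC}+\frac{N-2}{4\pi^2}
\label{relation}
\end{equation}
for every $N$. The large-$N$ values of Ref.~\cite{KM}, $b_{\rm OBC}\simeq-N/3\pi^2$ and $b_{\rm def}\simeq-5N/12\pi^2$, satisfy this relation.

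\subsection{Energy levels in a chemical potential}

The integral ${\cal I}$ can be obtained without knowing ${\cal G}$. Place the normal boundary on the rim of a unit hemisphere, so that the Hamiltonian $H$ is the dilatation operator. The first excited states $|a\>$ are the tilts, with gap $2$. Let $Q$ generate rotations in the $(1,N)$ plane. The gaps of $H-\mu Q$, at fixed pinning field, are
\begin{equation}
E_a(\mu)=2-e_a\mu^2+O(\mu^4).
\end{equation}
We write $e_\parallel$ for $a=1$ and $e_\perp$ for $a>1$.

The flux of the current through the rim gives $[H,Q]=\pm is\oint d\varphi\,t_1$. Symmetry forbids matrix elements of $Q$ between two tilt states. Second-order perturbation theory then yields
\begin{equation}
e_a=s^2\sum_j\frac{|\<j|\oint d\varphi\,t_1|a\>|^2}{(E_j-E_a)^3}-(|a\>\to|0\>).
\end{equation}
For $E_j>E_a$ we use $E^{-3}=\frac12\int_0^\infty d\tau\,\tau^2e^{-E\tau}$, which turns the sum into an integral of $\<a|t_1(\tau,\varphi)t_1(0,0)|a\>$. One disconnected part of this correlator is removed by the vacuum subtraction. The other two, $\delta_{a1}e^{\pm2\tau}$, have denominators $(\mp2)^3$ and cancel each other; the first accounts for the only state with $E_j<E_a$. Setting $w=e^{\tau+i\varphi}$,
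\begin{equation}
e_a=\frac{\pi s^2}8\int d^2w\,\big(\log|w|^2\big)^2\<t_a(0)t_a(\infty)t_1(1)t_1(w)\>_{\rm conn}.
\label{ea}
\end{equation}

At the points $(0,\infty,1,w)$, decompose
\begin{equation}
\<t_at_bt_ct_d\>_{\rm conn}=\delta_{ab}\delta_{cd}A_1+\delta_{ac}\delta_{bd}A_2+\delta_{ad}\delta_{bc}A_3 .
\end{equation}
Let $\lambda_1=\log|w|^2$, $\lambda_3=-\log|1-w|^2$ and $\lambda_2=-\lambda_1-\lambda_3$. Crossing permutes the three measures $A_i\,d^2w$ and the three functions $\lambda_i^2$ in the same way. Hence $\int d^2w\,A_i\lambda_j^2$ takes one value $Y$ for $i=j$ and another value $Y'$ for $i\neq j$. Equation~(\ref{ea}) becomes
\begin{equation}
e_\perp=\frac{\pi s^2}8\,Y,\qquad e_\parallel=\frac{\pi s^2}8\,(Y+2Y').
\end{equation}
The kernel in Eq.~(\ref{Idef}) equals $(\lambda_2^2+\lambda_3^2-\lambda_1^2)/2$, and ${\cal G}=(N-1)A_1+A_2+A_3$. Thus ${\cal I}=(N-1)(Y'-Y/2)+Y$, and Eq.~(\ref{main}) takes the form
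\begin{equation}
B=\frac{s^2}4\,\Xi,\qquad\Xi=(N-2)(1+2e_\perp)-(N-1)\,e_\parallel .
\label{levels}
\end{equation}

In Appendix~\ref{app:largeN} we find that at $N=\infty$
\begin{equation}
e_\parallel=\frac23,\qquad e_\perp=-\frac16 .
\label{einf}
\end{equation}
Since $s^2\simeq N/2\pi^2$, Eq.~(\ref{levels}) could have contained a term of order $N^2$. Its coefficient $1+2e_\perp-e_\parallel$ vanishes, in agreement with Ref.~\cite{KM}. The term of order $N$ found there corresponds to $\Xi\to-2/3$. By Eq.~(\ref{einf}), this is equivalent to $1+2e_\perp-e_\parallel$ having no $1/N$ correction. We have not computed that correction independently.

\subsection{Sign of $b$ for $N=2$}

For $N=2$ we use the angle $\theta$ of $\vec n$ as the field. Let $K(f_1,f_2,f_3,f_4)$ be the fourth derivative of $-W[\theta]$, smeared with four functions. It vanishes if any $f_i$ is constant. It is exactly conformally invariant, because the counterterm $\int(\partial\theta)^2$ is quadratic. We first show that, for real $f$ and $h$,
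\begin{equation}
K(f,f,h,h)\ge0 .
\label{pos}
\end{equation}

Consider the Villain model in a finite box, with boundary spins fixed to $\theta(x)$. In the current representation,
\begin{equation}
e^{-W[\theta]}\propto\sum_{J\in{\cal L}}e^{-J\cdot J/2\beta}\,e^{i\sum_x\theta(x)q(x)} .
\end{equation}
Here ${\cal L}$ is the lattice of integer bond currents conserved at interior sites, and $q(x)$ is the current entering at $x$. With $u=\sum fq$ and $v=\sum hq$, the left side of Eq.~(\ref{pos}) is the cumulant
\begin{equation}
\<u^2v^2\>-\<u^2\>\<v^2\>-2\<uv\>^2
\end{equation}
of a centered Gaussian on a lattice. Its positivity is an inequality of Regev and Stephens-Davidowitz \cite{RSD}, which can be seen by duplicating variables \cite{Ginibre}. For independent copies $J,J'$, the vectors $J_\pm=J\pm J'$ run over all pairs in the same class of ${\cal L}/2{\cal L}$, and their weight factorizes. Given the class, they are independent and identically distributed. The Cauchy--Schwarz inequality then gives $\<u_+v_+u_-v_-\>\ge\<u_+v_+\>^2$. The left side is $2\<u^2v^2\>-2\<u^2\>\<v^2\>$ and the right side is $4\<uv\>^2$, as required.

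By universality, the critical Villain model with fixed boundary spins realizes the normal UC. Local quartic terms in $\theta$ contain at least four derivatives and disappear in the scaling limit, so Eq.~(\ref{pos}) holds in the continuum.

Now let $h$ have compact support and let $X(x)=x^1$. An inversion turns $X$ into a function with a simple pole outside the support of $h$. The integral defining $K(X,X,h,h)$ converges at that pole because $\Delta_0>2$, so Eq.~(\ref{pos}) extends to $f=X$. Translations change $X$ by a constant and dilatations rescale it. Therefore
\begin{equation}
K(X,X,h,h)=\int\frac{d^2q}{(2\pi)^2}\,\Omega(\hat q)\,|\tilde h(q)|^2,
\end{equation}
where $\Omega\ge0$ depends only on the direction of $q$.

Expand $\theta=\vartheta X+\phi$ about a uniform twist $\vartheta$. The $\sigma$-model is free, so the only term of order $gk\vartheta^2$ in the free energy is $-(k\vartheta^2/4)\<K(X,X,\phi,\phi)\>$. A momentum shell $d\ell$ then changes $1/g$ by $-gk\bar\Omega\,d\ell/4\pi$, where $\bar\Omega$ is the angular average of $\Omega$. Hence
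\begin{equation}
B=-\frac{\bar\Omega}{4\pi}\le0 .
\end{equation}

Suppose that $B=0$. Then $K(X,X,h,h)=0$ for all $h$. Apply Eq.~(\ref{pos}) to $cX+f$, with $f$ compactly supported and $c$ an arbitrary real number. This forces $K(X,f,h,h)=0$. By rotation invariance, $X$ can be replaced by the complex coordinate $x$. By conformal invariance it can then be replaced by $1/(x-x_0)$, for any $x_0$ outside the supports of $f$ and $h$. Acting with $\partial/\partial\bar x_0$ produces a $\delta$-function at $x_0$, and polarization in $h$ shows that ${\cal G}$ vanishes identically.

We conclude that $b_{\rm def}=2b_{\rm OBC}<0$ for $N=2$, unless the tilt four-point function is exactly Gaussian. Any operator of dimension between $2$ and $4$ in $t\times t$ excludes this exception. Solving Eq.~(\ref{beta}), the running coupling measured in finite-size scaling \cite{PKM} obeys
\begin{equation}
\frac1{\bar g(L)}=\alpha\log L-\frac{e_\parallel}{2\pi}\log\log L+O(1)\qquad(N=2),
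\end{equation}
with the same coefficient $e_\parallel\ge0$ in both geometries.

\subsection{Comparison with MC data}

\begin{table}[t]
\caption{Test of Eq.~(\ref{relation}). Columns labeled MC are taken from Ref.~\cite{PKM}. The fourth and fifth columns are computed from $b^{\rm MC}_{\rm def}$. For $\Xi$ we use $s^2=0.191$, $0.222$, $0.264$, obtained from the values of $\alpha$ quoted in Refs.~\cite{PTM,PKM}.}
\label{tab:b}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$N$ & $b^{\rm MC}_{\rm def}$ & $b^{\rm MC}_{\rm OBC}$ & $b_{\rm OBC}$ from (\ref{relation}) & $\Xi$\\
\hline
2 & $-0.09(4)$ & $-0.03(1)$ & $-0.045(20)$ & $-0.9(4)$\\
3 & $-0.12(3)$ & $-0.08(1)$ & $-0.073(15)$ & $-0.9(3)$\\
4 & $-0.16(3)$ & & $-0.105(15)$ & $-0.8(2)$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:b} applies Eq.~(\ref{relation}) to the estimates of Ref.~\cite{PKM}. For $N=2$ and $3$, where both geometries were simulated, the relation holds within one error bar.

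For $N=4$, open BCs were not simulated in Ref.~\cite{PKM} because $\alpha$ is small. Equation~(\ref{relation}) supplies the missing value,
\begin{equation}
b_{\rm OBC}(N=4)=-0.105(15).
\end{equation}
The less satisfactory defect estimate $-0.23(4)$, also reported there, would give $-0.14(2)$. Our value can be compared with $-0.126(4)$, $-0.088(14)$ and $-0.111(4)$, which Ref.~\cite{PKM} inferred from three properties of the special transition by assuming that it is perturbative. The agreement gives independent support to that assumption.

\section{Summary and Outlook: the sign of $b$ at $N_c$}
\label{sec:outlook}

We have expressed the subleading coefficient of the extraordinary-log $\beta$-function through data of the normal UC, for any $N$ and in both geometries. This gives an exact relation between the geometries and fixes the sign of $b$ for $N=2$.

For open BCs at $N=N_c$, Eq.~(\ref{alpha}) implies $s^2=(N_c-2)/\pi^2$. Equations~(\ref{main}) and (\ref{levels}) then reduce to
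\begin{equation}
b(N_c)=\frac{N_c-2}{4\pi^2}\,\big[\Xi(N_c)-1\big].
\end{equation}
The special and extraordinary-log fixed points therefore annihilate at $N_c$ if $\Xi(N_c)<1$, and the power-law phase appears if $\Xi(N_c)>1$. The values in Table~\ref{tab:b} are all compatible with the large-$N$ limit $-2/3$. The power-law phase would require $\Xi$ to rise from $-0.8(2)$ at $N=4$ to above $1$ at $N\approx5$, and then to turn negative again.

This is strong evidence for annihilation, but we have not proved $\Xi(N_c)<1$. Symmetry alone cannot decide the matter. A classical $\sigma$-model in hyperbolic space obeys the same Ward identities and has $\Xi=(N-2)/2$ (Appendix~\ref{app:largeN}). Equation~(\ref{levels}) does offer a direct way to settle it. It requires only $s$ and the curvature in $\mu$ of two low-lying levels, and the normal boundary has already been realized on the fuzzy sphere for $N=2,3$ \cite{FengWang}. The same computation at $N=4$ and $5$ would determine $b$ near $N_c$ without fitting logarithmic corrections.

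\appendix

\section{The tilt loop}
\label{app:loop}

We derive Eqs.~(\ref{R}) and (\ref{moments}). Define
\begin{equation}
{\cal K}(x_1,x_3,x_4)=\lim_{x_2\to\infty}|x_2|^4K_{11cc}.
\end{equation}
This distribution is translation invariant and homogeneous of degree $-4$. Sending $x_2$ to infinity in Eq.~(\ref{ward}) by a conformal map gives
\begin{equation}
\int d^2x_1\,{\cal K}=(N-1)s^2\,\delta^2(x_{34}).
\label{wardK}
\end{equation}
By translation invariance, we may equally integrate over $x_3$ at fixed $x_1$ and $x_{34}$.

Consider Eq.~(\ref{Rdef}) at small $y$. When $x_3$ is away from $0$ and $1$, the integrand is $O(|y|^{\Delta_0-4})$. In a small disk around $0$, it equals ${\cal K}(0,x_3,x_4)$ plus terms of higher degree, which are absolutely integrable in $x_3$ and $x_4$. At large $x_3$ we have ${\cal K}=O(|y|^{\Delta_0-4}|x_3|^{-\Delta_0})$. Extending the disk to the whole plane thus changes the integral of ${\cal K}$ only by $O(|y|^{\Delta_0-4})$. By Eq.~(\ref{wardK}), the disk contributes $(N-1)s^2\delta^2(y)$ plus an integrable function. The disk around $1$ contributes the same. Assumption (i) allows no other contact terms for $x_1\ne x_2$.

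This establishes Eq.~(\ref{R}). All the bounds hold with a power to spare, and $\rho=O(|y|^{-4})$ at large $y$. Hence
\begin{equation}
M(\epsilon)=\int d^2y\,\rho(y)\,|y|^{2\epsilon}
\end{equation}
is analytic near $\epsilon=0$. Equation~(\ref{ward2}) gives $\int R=2s^2$, so $M(0)=-2(N-2)s^2$.

For small $\epsilon>0$, $M$ is the absolutely convergent integral of $|x_{34}|^{2\epsilon}K_{11cc}$ over separated points. Substitute $x_3=z/(1+z)$ and $x_4=wz/(1+wz)$. This is the conformal map that sends the four points to $(0,\infty,z,wz)$, and it gives
\begin{align}
M(\epsilon)&=s^4\int d^2w\,{\cal G}(w)\,|1-w|^{2\epsilon}\,I(\epsilon,w),\\
I(\epsilon,w)&=\int\frac{d^2z}{|z|^2}\,\frac{|z|^{2\epsilon}}{|1+z|^{2\epsilon}\,|1+wz|^{2\epsilon}} .
\end{align}
Put $\tau=\log|z|^2$, $V=\log|w|^2$ and $U=\log|1-w|^2$. We have $\log|1+z|^2=\max(\tau,0)+\chi(z)$, where $\chi$ has zero angular average and is square integrable with respect to $d^2z/|z|^2$. So $\chi$ first affects $I$ at order $\epsilon^2$, and
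\begin{equation}
I=\pi\int d\tau\,e^{\epsilon[\tau-\max(\tau,0)-\max(\tau+V,0)]}+O(\epsilon^2).
\end{equation}
The $\tau$ integral is $2/\epsilon-V$ for $V<0$ and $e^{-\epsilon V}(2/\epsilon+V)$ for $V>0$. In both cases
\begin{equation}
I=\pi\,(2/\epsilon-V)+O(\epsilon^2).
\end{equation}
The remainder is bounded by $\epsilon^2$ times an arbitrarily small power of $\max(|w|,1/|w|)$, which is integrable against ${\cal G}$. Therefore
\begin{equation}
M=\pi s^4\!\int d^2w\,{\cal G}\Big[\frac2\epsilon+2U-V+\epsilon\,U(U-V)\Big]+O(\epsilon^2).
\end{equation}
The absence of a pole gives $\int d^2w\,{\cal G}=0$, and the value of $M(0)$ gives $\pi s^2\int d^2w\,{\cal G}\,(2U-V)=-2(N-2)$. These are the known marginality and curvature identities \cite{Kutasov,FK,DKS,GPV,DKK}. The next order gives $M'(0)=\pi s^4{\cal I}$, which completes Eq.~(\ref{moments}).

\section{Large $N$}
\label{app:largeN}

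Map the half-space to hyperbolic space, with metric $(dz^2+dx^2)/z^2$. At the normal saddle point $\phi_N=\sigma$ with $\sigma^2=N/4\pi$, the transverse fields are massless, and $s^2=2\sigma^2/\pi$ \cite{Metlitski,KM}. The fluctuation $\lambda$ of the Lagrange multiplier couples as $\lambda\vec\phi^2/2$. On functions with $-\nabla^2=1+\nu^2$ its propagator is $-{\cal D}$, where
\begin{equation}
{\cal D}=\frac{16}N\,\nu\coth\frac{\pi\nu}2 .
\label{Dnu}
\end{equation}
This is the harmonic transform of the normal-boundary propagator in Refs.~\cite{OO,KM}.

Let $P_i=z^2/[\pi(z^2+|x-x_i|^2)^2]$. To leading order, $K_{11cc}$ comes from the exchange of $\lambda$ between the pairs $(12)$ and $(34)$:
\begin{equation}
K_{11cc}=-N\sigma^4\int_{H^3}P_1P_2\;{\cal D}\,(P_3P_4).
\end{equation}
We need the integrals
\begin{align}
\int d^2x_3\,d^2x_4\,|x_{34}|^{2\epsilon}P_3P_4&=z^{2\epsilon}\,[1+\epsilon+O(\epsilon^2)],\\
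\int_{H^3}P_1P_2\,z^{2\epsilon}&=\frac{\Gamma(1+\epsilon)\Gamma(2-\epsilon)\Gamma(\epsilon)^2}{2\pi\,\Gamma(2\epsilon)},
\end{align}
where the second holds for $|x_{12}|=1$ and is a limit of the standard three-point integral \cite{FMMR}. The function $z^{2\epsilon}$ has $i\nu=1-2\epsilon$, so ${\cal D}$ multiplies it by $(16/N)(1-2\epsilon)\tan\pi\epsilon$. Combining the three factors,
\begin{equation}
M(\epsilon)=-2Ns^2\,[1-2\epsilon+O(\epsilon^2)].
\end{equation}
The value of $M(0)$ agrees with Eq.~(\ref{moments}). The slope gives $\pi s^4{\cal I}=4Ns^2$, so the two terms of $B$ cancel at order $N^2$. Equivalently, $e_\parallel-2e_\perp=1$.

To find $e_\perp$, use global coordinates with $g_{\tau\tau}=c^2$ and radial measure $c\,dc$, $c\ge1$. The chemical potential adds $-\mu^2\phi_N^2/2c^2$ to the Lagrangian. This is a source for $\phi_N$, which mixes with $\lambda$ through $\sigma\lambda\,\delta\phi_N$. Linear response gives
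\begin{equation}
\lambda=\mu^2\,\frac{\sigma^2{\cal D}}{1+\nu^2}\;c^{-2}.
\end{equation}
The transverse mode $e^{-2\tau}c^{-2}$ is shifted by $\delta E=\int c\,dc\,c^{-4}\lambda$. Since $-\nabla^2c^{-2}=4c^{-4}$,
\begin{equation}
e_\perp=-\frac{\sigma^2}4\int c\,dc\;c^{-2}\,{\cal D}\,c^{-2}.
\end{equation}
The static radial eigenfunctions are $P_{-1/2+i\nu/2}(2c^2-1)$. In this basis the Mehler--Fock transform of $c^{-2}$ has spectral weight $(\pi^2/4)\,\nu\tanh(\pi\nu/2)\,{\rm sech}^2(\pi\nu/2)\,d\nu$. Thus
\begin{equation}
e_\perp=-\frac\pi4\int_0^\infty\frac{\nu^2\,d\nu}{\cosh^2(\pi\nu/2)}=-\frac16 ,
\end{equation}
and $e_\parallel=2/3$ follows.

The classical $\sigma$-model in hyperbolic space corresponds to replacing Eq.~(\ref{Dnu}) by ${\cal D}=(1+\nu^2)/\sigma^2$. The same steps give $e_\perp=-1/4$ and $e_\parallel=0$, and hence $\Xi=(N-2)/2$.

\section{Test against a $\sigma$-model in $d=2$}
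\label{app:2d}

For a target space of dimension $n$ and constant curvature ${\cal R}$, the right side of Eq.~(\ref{ward}) is multiplied by ${\cal R}$. Equation~(\ref{levels}) becomes
\begin{equation}
B=\frac{s^2}4\,\big[(n-1)({\cal R}+2e_\perp)-n\,e_\parallel\big].
\label{general}
\end{equation}
To test it, we replace each half-space by two free 2D bosons with Lagrangian $\frac12\partial y^Te^{2\pi_aS_a}\partial y$, where $S_1$ and $S_2$ are the two real Pauli matrices. The fields $\pi_a$ parametrize the hyperbolic plane, with $n=2$ and ${\cal R}=-4$. Wick's theorem gives $s^2=2/\pi^2$. Here the stress tensor appears in $t\times t$, so the integral (\ref{Idef}) converges only conditionally, but the level shifts are unambiguous.

A chemical potential changes the lowest oscillator frequency from $1$ to $\sqrt{1-\mu^2}$. Each tilt state contains two such quanta, so $e_\parallel=e_\perp=1$. Equation~(\ref{general}) predicts $B=-2/\pi^2$.

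The full system is also an ordinary $\sigma$-model in the variables $(\pi,y)$. Its two-loop flow \cite{Friedan} gives $b=-R_{1IJK}R_1{}^{IJK}/8\pi^2$, evaluated at $g=1$. Apart from $R_{1212}=-4$, the components that enter are
\begin{equation}
R_{aibj}=-(S_aS_b)_{ij},\qquad R_{abij}=-[S_a,S_b]_{ij},
\end{equation}
where $i,j$ label the bosons of one copy. With $k$ copies, $R_{1IJK}R_1{}^{IJK}=32+8k+8k$. The coefficient of $k$ in $b$ is therefore $-2/\pi^2$, as predicted.

\end{document}
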